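\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Exact upper bounds on the impurity effective mass in strongly correlated Bose systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive non-perturbative inequalities for the spectrum of an impurity in an interacting Bose system at zero temperature. The method multiplies the phase of the exact many-body wave function by an integer. It applies in the thermodynamic limit at any density, coupling strength and mass ratio. The Landau--Pomeranchuk parabola is shown to bound the spectrum from above at all momenta. If the lowest excitation energy of the host grows without limit with momentum, as expected in a superfluid, every impurity has a finite effective mass. Where the Landau criterion applies, the added mass is at most twice the deformation energy divided by the squared critical velocity. Helium isotopes serve as an example.
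\end{abstract}

\maketitle

\section{Introduction}

Landau and Pomeranchuk \cite{LP} postulated that a foreign atom in superfluid helium has the spectrum $\mu+p^2/2m^*$ with a finite effective mass $m^*$. For $^3$He in liquid $^4$He the ratio of $m^*$ to the bare mass has been calculated in many ways. Backflow trial functions give about $1.7$ and correlated perturbation theory $2.1$--$2.2$ \cite{Polls}, while diffusion Monte Carlo gives $2.20(5)$ \cite{Boronat}. Panochko, Pastukhov and Vakarchuk \cite{PPV} obtained $2.13$, together with the dependence on the impurity mass, from two orders of a skeleton expansion that takes the structure factor of the host as input. Other impurities were recently treated by dynamic many-body theory \cite{Krotscheck}. Whether $m^*$ stays finite at strong coupling is less clear. Mean-field theory predicts self-localization \cite{Cucchietti}, simulations of three-dimensional gases do not find it \cite{Ardila}, and a correlated variational treatment retains it in one dimension and leaves higher dimensions open \cite{Zillich}.

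To exclude a divergence one needs an \emph{upper} bound on $m^*$. A truncated expansion gives no bound, and a trial phase attached to the ground state gives a lower one. Upper bounds are known for a particle coupled linearly to a free Bose field \cite{Spohn,Polzer,Brooks,Ordering}. In particular, Polzer \cite{Polzer} proved that the spectrum of the Fr\"ohlich polaron lies below its effective-mass parabola, so that the energy estimate of Brooks and Seiringer \cite{Brooks} bounds the mass. The reduction of a Bose gas to such a model is justified in special scaling limits \cite{Mysliwy,Lampart}, far from a dense liquid. For a general fluid, Lychkovskiy \cite{Lychkovskiy} used the exact lower edge of the host spectrum to bound the velocity lost by an injected impurity. We borrow from these works the idea of bounding the mass through an energy at finite momentum, and the use of the spectral edge as input.

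In the present paper we obtain upper bounds on $m^*$ for an arbitrary impurity from the full many-body Hamiltonian. They are Eqs.~(\ref{finite}), (\ref{Landau}) and (\ref{Zbound}). To our knowledge no such bounds were available for a strongly correlated host.

\section{Model and method}

Consider $N$ bosons of mass $m$ and one impurity of mass $M$ in a periodic cube of volume $V$. We set $\hbar=1$ and $\rho=N/V$. The dimension $d$ is arbitrary. In the frame of the impurity \cite{LLP}, the Hamiltonian at total momentum ${\bf P}$ is
\begin{equation}\label{H}
H({\bf P})=H_B-E_B+\frac{({\bf P}-{\bf P}_B)^2}{2M}+U .
\end{equation}
Here $H_B=\sum_j{\bf p}_j^2/2m+\sum_{i<j}\Phi({\bf r}_i-{\bf r}_j)$ describes the host, ${\bf P}_B=\sum_j{\bf p}_j$, and $U=\sum_ju({\bf r}_j)$. The ground state $\psi_B$ of $H_B$ has energy $E_B$ and is strictly positive and translation invariant. The operator (\ref{H}) is defined for every real vector ${\bf P}$.

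The potentials $\Phi$ and $u$ are bounded in modulus by ${\rm const}\,(1+r)^{-d-1}$ and are continued periodically by summing over images. They may change sign and may be arbitrarily strong. We assume that the host is superstable \cite{Ruelle}. This means that, with constants $A>0$ and $B\ge0$ independent of the (large) box, any $l$ points satisfy
\begin{equation}\label{stable}
\sum_{i\ne j}\Phi({\bf r}_i-{\bf r}_j)\ge A\int d{\bf y}\,{\cal N}^2({\bf y})-Bl ,
\end{equation}
where ${\cal N}({\bf y})$ counts the points in the ball of unit volume centered at ${\bf y}$.

Let $E({\bf P})$ be the lowest eigenvalue of (\ref{H}). The binding energy and the impurity spectrum are
\begin{equation}
\mu=E(0),\qquad \varepsilon({\bf P})=E({\bf P})-\mu .
\end{equation}
By the Lehmann representation, the impurity Green's function has no spectral weight below $E({\bf P})$. A lower bound on $\varepsilon$, that is, an upper bound on the mass, therefore also holds for a quasiparticle branch that starts at $\mu$.

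For a wave function $\psi$ put $a=|\psi|$, ${\bf q}_j={\rm Im}(\nabla_j\psi/\psi)$ and ${\bf q}=\sum_j{\bf q}_j$, with ${\bf q}_j=0$ where $\psi=0$. Separating modulus and phase in the kinetic energy gives
\begin{gather}
\langle\psi|H({\bf P})|\psi\rangle=\langle a|H(0)|a\rangle+F,\label{split}\\
F=\int a^2\Big[\sum_j\frac{{\bf q}_j^2}{2m}+\frac{({\bf P}-{\bf q})^2}{2M}\Big],\nonumber
\end{gather}
where the integral runs over all boson coordinates. It follows that $0\le\varepsilon({\bf P})\le P^2/2M$.

As infima of affine functions, $E({\bf P})-P^2/2M$ is concave in ${\bf P}$ and $\mu$ is jointly concave in $1/M$ and $u$. The trial state $\psi_B$ gives $\mu\le\rho\int u$. The Appendix shows that $\mu$ is also bounded below uniformly in $V$, however strong the attraction. Every sequence of growing boxes with convergent density thus has a subsequence along which these concave functions converge locally uniformly. The thermodynamic limit below means any such subsequence, and it is always taken \emph{before} $P\to0$.

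The method compares the impurity with a reference impurity of mass $M_r$ and potential $u_r$ in the same host. Its quantities carry the index $r$. Let $\psi$ be a normalized ground state of $H({\bf P})$, and for an integer $n\ge2$ define
\begin{equation}\label{psin}
\psi_n=a\,(\psi/a)^n .
\end{equation}
This function is single-valued, periodic and symmetric. It has finite kinetic energy even if $\psi$ has nodes, because the map $z\mapsto z^n/|z|^{n-1}$ is Lipschitz. Its modulus is $a$ and its phase gradients are $n{\bf q}_j$. As with the backflow functions of Feynman and Cohen \cite{FC}, the flow is changed while all spatial correlations are kept. From (\ref{split}),
\begin{equation}\label{trial}
E_r({\bf Q})\le\langle a|H_r(0)|a\rangle
+\int a^2\Big[\sum_j\frac{n^2{\bf q}_j^2}{2m}+\frac{({\bf Q}-n{\bf q})^2}{2M_r}\Big].
\end{equation}

Put $\kappa=\max(1,M/M_r)$. The last integral is at most $\kappa n^2F+\Delta$, with $\Delta$ defined as follows. If $M_r\le M$, we choose ${\bf Q}=n{\bf P}$ and $\Delta=0$. If $M_r>M$, we leave ${\bf Q}$ free and use the Schwarz inequality
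\begin{equation}
\frac{({\bf Q}-n{\bf q})^2}{2M_r}\le\frac{n^2({\bf P}-{\bf q})^2}{2M}+\Delta,\quad
\Delta=\frac{({\bf Q}-n{\bf P})^2}{2(M_r-M)} .
\end{equation}

To eliminate the unknown modulus, introduce
\begin{equation}
H_s=H(0)+s[H(0)-H_r(0)],\qquad s=\frac1{\kappa n^2-1}.
\end{equation}
This operator describes a third impurity, with potential $u+s(u-u_r)$ and inverse mass $s(\kappa n^2/M-1/M_r)>0$. Call its binding energy $\mu_s$. Since $H_r(0)=\kappa n^2H(0)-H_s/s$ and $\langle a|H_s|a\rangle\ge\mu_s$, Eqs.~(\ref{split}) and (\ref{trial}) give $E_r({\bf Q})\le\kappa n^2E({\bf P})-\mu_s/s+\Delta$. Equivalently,
\begin{gather}
\varepsilon_r({\bf Q})\le\kappa n^2\varepsilon({\bf P})+W_s+\Delta,\label{master}\\
W_s=\mu-\mu_r-\frac{\mu_s-\mu}{s}.\nonumber
\end{gather}
Only ground-state energies appear here. The inequality holds in every box and hence in the thermodynamic limit.

\section{Effective-mass calculations}

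We take all impurity momenta along a fixed unit vector ${\bf e}$. Isotropy is not needed, and $m^*$ refers to this direction.

\subsection{General results}

First let the reference be the impurity itself. Then $\kappa=1$, $W_s=0$, and (\ref{master}) becomes
\begin{equation}
\varepsilon(nP)\le n^2\varepsilon(P).
\end{equation}
Fix $Q>0$, let $n$ be the integer part of $Q/P$, and send $P\to0$. Then $nP\to Q$, and the continuity of $\varepsilon$ gives $\liminf_{P\to0}\varepsilon(P)/P^2\ge\varepsilon(Q)/Q^2$. Since $Q$ is arbitrary, the limit that defines the effective mass exists, and
\begin{equation}\label{parabola}
\frac1{2m^*}\equiv\lim_{P\to0}\frac{\varepsilon(P)}{P^2}=\sup_{Q>0}\frac{\varepsilon(Q)}{Q^2}.
\end{equation}
Thus $\varepsilon(Q)\le Q^2/2m^*$ at all momenta, with $M\le m^*\le\infty$. An infinite mass, which is what we mean by self-localization, requires a completely flat spectrum. Equation (\ref{parabola}) also holds in each box. The mass $m_V^*$ given by the curvature in a box therefore satisfies $\limsup_Vm_V^*\le m^*$, so our bounds cover both orders of limits.

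For a general reference, put $P=Q'/n$ in (\ref{master}) and let $n\to\infty$. Then $n^2\varepsilon(P)\to Q'^2/2m^*$. Because $\mu_s$ is concave and finite near $s=0$, $W_s$ tends to the finite number
\begin{equation}\label{W}
W=\mu-\mu_r-\frac{d\mu_s}{ds}\Big|_{s=+0}\ge0 .
\end{equation}
Where $\mu_s$ is differentiable, the Hellmann--Feynman theorem gives $W=\langle H_r(0)\rangle-\mu_r$, with the average taken in the ground state of the original impurity at rest. We call $W$ the deformation energy.

For $M_r\le M$ we have $Q'=Q$. For $M_r>M$ we minimize $Q'^2/2m^*+(Q-Q')^2/2(M_r-M)$ over $Q'$. The result is
\begin{gather}
\varepsilon_r(Q)\le W+\frac{Q^2}{2\bar M},\label{compare}\\
\bar M=\begin{cases}m^*M_r/M,&M_r\le M,\\ m^*+M_r-M,&M_r\ge M.\end{cases}\nonumber
\end{gather}
This holds for any two impurities and all $Q$, with no assumption on the excitations of the host. Any point of the reference spectrum that lies above $W$ bounds $m^*$ from above.

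\subsection{Results for a superfluid host}

Now take a free reference particle, $u_r=0$, with $M_r\ge M$. Then $\mu_r=0$, and its spectrum is determined by the pure host. Let $\omega_V({\bf k})\ge0$ be the lowest eigenvalue of $H_B-E_B$ at total momentum ${\bf k}$ \cite{CDZ}. All states count here, including those with many quasiparticles or with vortices. Let $\omega({\bf k})\ge0$ be a continuous function such that $\omega_V\ge\omega-o(1)$ as $V\to\infty$, uniformly on bounded sets. Since $H_B$ commutes with ${\bf P}_B$,
\begin{equation}\label{free}
\varepsilon_r(Q)\ge\inf_{\bf k}\Big[\omega({\bf k})+\frac{(Q{\bf e}-{\bf k})^2}{2M_r}\Big].
\end{equation}
The second term confines ${\bf k}$ to a bounded set, so Galilean boosts of the whole liquid play no role.

Suppose that $\omega({\bf k})\to\infty$ as $k\to\infty$, however slowly. The right side of (\ref{free}) is at least the smaller of $\inf_{k\ge Q/2}\omega$ and $Q^2/8M_r$, so it exceeds $W$ for large $Q$. For such $Q$, Eq.~(\ref{compare}) with $M_r=M$ gives
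\begin{equation}\label{finite}
m^*\le\frac{Q^2}{2[\varepsilon_r(Q)-W]}<\infty .
\end{equation}
\emph{In such a host every impurity, attractive or repulsive and of any mass and coupling strength, has the spectrum $\mu+P^2/2m^*+o(P^2)$ with finite $m^*$.}

A more explicit bound follows if the Landau criterion holds with a velocity $v$ up to some energy $\omega_c$:
\begin{equation}\label{criterion}
\omega({\bf k})\ge\min(vk,\omega_c),\qquad \omega_c>2W+\tfrac12M_rv^2 .
\end{equation}
Equation (\ref{free}) then gives $\varepsilon_r(Q)\ge\min(vQ-M_rv^2/2,\,\omega_c)$. Suppose that $m^*-M>2W/v^2$. Choose $\delta$ strictly between these two numbers, and so close to $2W/v^2$ that $W+(M_r+\delta)v^2/2<\omega_c$. At $Q=(M_r+\delta)v$, Eq.~(\ref{compare}) requires
\[
\min\big(\tfrac12M_rv^2+\delta v^2,\ \omega_c\big)\le W+\tfrac12(M_r+\delta)v^2 .
\]
Both entries on the left exceed the right side, which is a contradiction. Hence (\ref{criterion}) implies
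\begin{equation}\label{Landau}
m^*-M\le\frac{2W}{v^2}\le\frac2{v^2}\Big(R+\frac{M}{M_r}T\Big).
\end{equation}
Here $T$ is the kinetic energy of the impurity at ${\bf P}=0$, and $R=\langle H_B\rangle-E_B=\mu-T-\langle U\rangle$ is the energy stored in the host. The mass $M_r\ge M$ is a free parameter, restricted only by (\ref{criterion}).

Where $\mu$ is differentiable, the second step in (\ref{Landau}) is an equality. In general, let $D(x,y)$ be the one-sided derivative of $\mu$ when $1/M$ and $u$ are multiplied by $1+sx$ and $1+sy$, and define $R=\mu-D(1,1)$ and $T=-D(-1,0)$. Then $W=\mu-D(1-M/M_r,1)$, and the step follows because directional derivatives of a concave function are superadditive.

For a repulsive potential $u\ge0$ and $M_r=M$ we have $W=\mu-D(0,1)\le\mu$. Therefore
\begin{equation}\label{repulsive}
m^*-M\le\frac{2\mu}{v^2}\le\frac{2\rho}{v^2}\int u ,
\end{equation}
provided $\omega_c>2\mu+Mv^2/2$. This relates the two parameters of the Landau--Pomeranchuk spectrum to each other.

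\subsection{Results for a finite residue}

At strong coupling the preceding bounds involve the host spectrum at high energies. This can be avoided if the quasiparticle residue does not vanish. Let $Z_V(P)$ be the largest value of $|\langle\psi_B|\psi\rangle|^2$ among normalized ground states $\psi$ of $H({\bf P})$, and let $Z=\limsup_{P\to0}\limsup_VZ_V(P)$. We assume only that $Z>0$ and that $\omega(Q{\bf e})>0$ for one $Q>0$. By (\ref{free}), the free reference with $M_r=M$ then has $\varepsilon_r(Q)>0$.

The idea is to remove the deformation from the trial state while keeping its phase. We work first in a box, with the maximizing $\psi$. Write $a=\psi_Bf$, and for $0<t\le1$ put $g=\min(1,f/t)$. The function
\begin{equation}
\chi=\psi_B\,g\,(\psi/a)^n
\end{equation}
is an admissible trial state, since $\chi/\psi_B$ is a Lipschitz function of $\psi/\psi_B$. Its modulus is at most $a/t$. Together with $F\le\varepsilon(P)$, Eq.~(\ref{split}) gives
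\begin{equation}\label{chi}
\varepsilon_r(nP)\,\|\chi\|^2\le{\cal D}+\frac{n^2\varepsilon(P)}{t^2},
\end{equation}
where
\[
{\cal D}=\Big\langle\sum_j\frac{(\nabla_jg)^2}{2m}+\frac{(\sum_j\nabla_jg)^2}{2M}\Big\rangle_B
\]
and $\langle\ldots\rangle_B$ is the average with weight $\psi_B^2$.

The norm is controlled by the residue. Put $x=\int\min(a,\psi_B)^2\le\|\chi\|^2$, so that $\int\max(a,\psi_B)^2=2-x$. The Schwarz inequality gives $Z_V(P)\le(\int a\psi_B)^2\le x(2-x)$. Hence $\|\chi\|^2\ge Z_V(P)/2$.

To estimate ${\cal D}$, note that $f=tg$ wherever $g<1$. Therefore
\[
\langle a|H(0)-\mu|\psi_B(1-g)\rangle=t\langle(U-\mu)g(1-g)\rangle_B-t{\cal D}.
\]
The operator $H(0)-\mu$ is nonnegative. Its quadratic form is at most $\varepsilon(P)$ on $a$ and at most ${\cal D}+Y$ on $\psi_B(1-g)$, where
\[
Y=\rho\int|u|+|\mu|\ge\langle|U-\mu|\rangle_B .
\]
The Schwarz inequality for this form yields
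\begin{equation}\label{D}
{\cal D}\le\langle|U-\mu|\,g(1-g)\rangle_B+\frac1t\sqrt{\varepsilon(P)({\cal D}+Y)}.
\end{equation}
For every value of $f$ one has $\int_0^\infty g(1-g)\,dt/t\le1/2$. Given $\ell>0$, there is thus a $t\in[e^{-\ell},1]$ for which the first term in (\ref{D}) is at most $Y/2\ell$. We use this $t$.

Now let $V\to\infty$ and then $P\to0$ along sequences that realize $Z$, with $n$ the integer part of $Q/P$. Since $\varepsilon(P)\to0$, Eq.~(\ref{D}) gives $\limsup{\cal D}\le Y/2\ell$, and (\ref{chi}) becomes
\[
\frac Z2\,\varepsilon_r(Q)\le\frac Y{2\ell}+e^{2\ell}\frac{Q^2}{2m^*}.
\]
For $u\ne0$ the choice $\ell=2Y/[Z\varepsilon_r(Q)]$ gives
\begin{equation}\label{Zbound}
m^*\le\frac{2Q^2}{Z\varepsilon_r(Q)}\exp\Big[\frac{4Y}{Z\varepsilon_r(Q)}\Big].
\end{equation}
If the host has a gap at even one momentum along ${\bf e}$, the mass can be infinite only when the residue vanishes.

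\section{Numerical estimates and discussion}

Equations (\ref{parabola}) and (\ref{compare}) hold for any superstable host. The bounds (\ref{finite}), (\ref{Landau}) and (\ref{Zbound}) take the spectral edge of the pure liquid as input, much as Ref.~\cite{PPV} takes its structure factor. We do not derive this edge from $H_B$. In the accepted picture of a superfluid it is formed by phonons and rotons at moderate momenta, and by vortex rings or vortex pairs at large ones. Their energy grows as $\sqrt k\ln k$ in three dimensions and as $\ln k$ in two \cite{Jones,Bethuel}. This is why the Landau criterion was imposed only below $\omega_c$, and why (\ref{finite}) requires no particular rate of growth. In crystals and in one dimension the edge returns to zero at the umklapp momenta, and one has to use (\ref{Zbound}) or check directly that $\varepsilon_r(Q)>W$.

The factor 2 in (\ref{Landau}) can be tested against the one-loop self-energy of Ref.~\cite{PPV}. Let $S_k$ be the structure factor, $E_k$ the excitation spectrum and $u_{\bf k}$ the Fourier transform of $u$. To second order in $u$ that self-energy gives
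\begin{gather*}
R=\sum_{\bf k}n_{\bf k}E_k,\qquad
m^*-M=2\sum_{\bf k}\frac{n_{\bf k}({\bf k}\cdot{\bf e})^2}{E_k+k^2/2M},\\
n_{\bf k}=\frac{\rho S_k|u_{\bf k}|^2}{V(E_k+k^2/2M)^2}.
\end{gather*}
Take a heavy impurity, and let $u_{\bf k}$ be concentrated near the wave vectors $\pm k{\bf e}$ at which $E_k/k$ has its minimum $v$. Then $(m^*-M)/R\to2/v^2$, so at this order the bound is saturated. The corresponding spherical potential reaches one third of it.

For helium we use the published data collected in Ref.~\cite{Polls}. The neutron spectrum of $^3$He \cite{Fak} is fitted by
\begin{equation}\label{fit}
\varepsilon_3(Q)=\frac{Q^2}{2m_3^*(1+\gamma Q^2)},
\end{equation}
with $m_3^*\approx2.2\,m_3$ and $\gamma\approx0.13$~\AA$^2$. Equation (\ref{parabola}) shows that the sign $\gamma\ge0$ is compulsory. It also shows that a parabola with the exact mass, the form assumed for the internal lines in Ref.~\cite{PPV}, can only overestimate the lowest energy at a given momentum.

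Next take $^3$He as the reference for a distinguishable $^4$He atom. The potentials coincide, so
\[
W=\mu_4-\mu_3+(m_4/m_3-1)T_4\approx0.29\ {\rm K}.
\]
Here we used the measured $\mu_4=-7.17$~K and $\mu_3=-2.78$~K, and the Monte Carlo value $T_4=14.32$~K. The positivity of this combination is a known constraint on $T_4$ \cite{Polls}, and Eq.~(\ref{compare}) shows that its size controls the effective mass. Identifying (\ref{fit}) with the lowest branch and optimizing over $Q$, we obtain
\begin{equation}
\frac{m_4^*}{m_4}\le\frac{m_3^*/m_3}{\big(1-\sqrt{2m_3^*\gamma W}\big)^2}\approx2.7 .
\end{equation}
The optimum lies at $Q\approx0.94$~\AA$^{-1}$, where the $^3$He branch is well below the phonon--roton curve. A change of $W$ by $0.1$~K shifts the result by about $0.1$. The number also inherits the uncertainty of the fit, which refers to a 5\% solution at 1.6 bar. For comparison, the first-order estimate of Ref.~\cite{PPV} is $1.41$.

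The bound that uses only the host spectrum is much weaker in helium. For a $^4$He atom at zero pressure, $R$ equals minus the potential energy per particle, or $21.6$~K \cite{Polls}. With $v\approx58$~m/s, the right side of (\ref{Landau}) is no smaller than $2R/v^2\approx27\,m_4$. Its role there is to exclude a divergence, and it does not sharpen the known numerical value of $m_3^*$.

\section{Conclusions}

We have derived an exact inequality between the spectra of two impurities in the same Bose system. It establishes the existence of the effective mass in the thermodynamic limit and places the spectrum below the Landau--Pomeranchuk parabola. For a host with a growing spectral edge it excludes self-localization at every coupling strength and mass ratio. Under the Landau criterion it bounds the added mass by a static energy. A variant of the argument shows that an infinite mass requires a vanishing residue as soon as the host has a gap at one momentum. None of these results requires an expansion in the impurity coupling or in the correlations of the host.

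\section{Appendix}

Here we show that $\mu$ is bounded below uniformly in the volume. Averages refer to the ground state $\psi$ of $H(0)$, and the constants $C_i$ do not depend on $V$. Since $\mu\ge\langle U\rangle$, it suffices to bound the boson density around the impurity.

Write ${\cal H}_N({\bf P})=H({\bf P})+E_B$, and let ${\cal E}_N$ be its lowest eigenvalue at ${\bf P}=0$. The ground state is positive, so this eigenvalue is the same with or without Bose symmetry. With $\Phi_{ij}=\Phi({\bf r}_i-{\bf r}_j)$,
\[
{\cal H}_N(0)={\cal H}_{N-1}(-{\bf p}_1)+\frac{{\bf p}_1^2}{2m}+u({\bf r}_1)+\sum_{j>1}\Phi_{1j}.
\]
By (\ref{split}), the first term is at least ${\cal E}_{N-1}$. A trial function independent of ${\bf r}_1$ gives ${\cal E}_N-{\cal E}_{N-1}\le\rho\int|\Phi|+V^{-1}\int|u|$.

Let $w({\bf r})=e^{-\eta|{\bf r}-{\bf z}|}$, where $0<\eta\le1$ and distances are measured on the torus, and put $w_i=w({\bf r}_i)$. The eigenvalue equation implies
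\[
\langle\sqrt{w_1}\psi|{\cal H}_N(0)-{\cal E}_N|\sqrt{w_1}\psi\rangle
=\frac{m+M}{2mM}\langle|\nabla\sqrt{w_1}|^2\rangle ,
\]
and $|\nabla\sqrt w|^2\le w/4$. Combining these facts and summing over particles, we find
\begin{equation}\label{A1}
\Big\langle\sum_{i\ne j}w_i\Phi_{ij}\Big\rangle\le C_1\Big\langle\sum_iw_i\Big\rangle .
\end{equation}

Define $J({\bf z})=\int d{\bf y}\,w({\bf y})\langle{\cal N}^2({\bf y})\rangle$ and $J=\max_{\bf z}J({\bf z})$, which is finite in a box. Let $b$ be the radius of the ball of unit volume. The Schwarz inequality gives
\begin{equation}\label{A2}
\Big\langle\sum_iw_i\Big\rangle\le e^b\int w\langle{\cal N}\rangle\le e^b\Big(J\int w\Big)^{1/2}.
\end{equation}

On the left of (\ref{A1}) write $w_i=\min(w_i,w_j)+(w_i-w_j)_+$. For the first part, apply (\ref{stable}) to the particles with $w_i>\tau$ and integrate over $\tau>0$. When $\tau<e^{-b}w({\bf y})$, all particles in the ball around ${\bf y}$ are included. Hence
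\[
\Big\langle\sum_{i\ne j}\min(w_i,w_j)\Phi_{ij}\Big\rangle\ge Ae^{-b}J({\bf z})-B\Big\langle\sum_iw_i\Big\rangle .
\]

For the second part use $(w_i-w_j)_+\le w_i\min(1,\eta r_{ij})$. Let $h({\bf r})$ be the supremum of $\min(1,\eta r')|\Phi({\bf r}')|$ over $|{\bf r}'-{\bf r}|\le2b$. The average of this part is bounded in modulus by
\[
e^b\!\int\! d{\bf y}\,d{\bf y}'\,w({\bf y})h({\bf y}-{\bf y}')\langle{\cal N}({\bf y}){\cal N}({\bf y}')\rangle\le e^bJ\!\int\! h .
\]
Here we used $2{\cal N}({\bf y}){\cal N}({\bf y}')\le{\cal N}^2({\bf y})+{\cal N}^2({\bf y}')$ and the fact that $J$ is a maximum over all centers. By the decay of $\Phi$ and dominated convergence, $\int h\to0$ as $\eta\to0$, uniformly in $V$. Fix $\eta$ so that $e^b\int h\le Ae^{-b}/2$.

At the maximizing ${\bf z}$, Eqs.~(\ref{A1}) and (\ref{A2}) now give
\[
\tfrac12Ae^{-b}J\le(B+C_1)\,e^b\Big(J\int w\Big)^{1/2},
\]
so $J\le C_2$. Since ${\cal N}({\bf z})\le e^b\sum_iw_i$, Eq.~(\ref{A2}) then yields $\langle{\cal N}({\bf z})\rangle\le C_3$ for every ${\bf z}$. Finally,
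\[
\mu\ge\langle U\rangle\ge-C_3\int d{\bf y}\sup_{|{\bf r}-{\bf y}|\le b}|u({\bf r})| ,
\]
and the last integral is bounded uniformly in $V$.

\end{document}
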